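\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\textbf{A SHORT PROOF OF THE MAGNETOSTRICTION TRANSITION}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the first order transition in the
Shlosman--Zagrebnov model of a magnetic crystal, in every dimension $d\geq2$.
In place of reflection positivity we use the Peierls argument in a domain
chosen to maximize the partition function per bond.
\end{abstract}

\section{The model and the theorem}

Some magnetic crystals shrink abruptly at the very temperature at which they
become magnetized. The cause is the dependence of the exchange interaction on
the distances between the atoms; see \cite{BR} for a mean-field account.
Shlosman and Zagrebnov \cite{SZ} established such a jump in a lattice model
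with short-range forces. Their proof feeds chessboard estimates, written out
for $d=2$, into the general theory of first order transitions in reflection
positive systems (see \cite{KS}). Biskup and Koteck\'y \cite{BK}, again by
chessboard estimates, later excluded ergodic states of intermediate kind.

This note proves the theorem of \cite{SZ} directly, with no reflection
positivity, cluster expansion or general coexistence criterion. The tools are
Jensen's inequality, the chain rule for entropy and the usual bound on the
number of contours. The Peierls argument compares the partition functions of
two phases, and in the absence of a symmetry this comparison is the whole
difficulty. We obtain it for free by working in the \textit{best} domain with
the \textit{best} boundary condition. It then remains to see that this domain
is large.

Every site $s$ of $\mathbb{Z}^{d}$ carries a spin $\sigma_{s}=\pm1$, and every
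bond $l=\langle st\rangle$ a length $r_{l}>0$. Two bonds are neighbours,
$l\sim l^{\prime}$, if they are perpendicular and have a common end. So each
bond has $D=4(d-1)$ neighbours. In zero magnetic field the energy of a finite
set $A$ of bonds is
\begin{equation}
H_{A}=\sum_{l=\langle st\rangle\in A}\left[  \mu(r_{l}-R)^{2}-J(r_{l})\sigma
_{s}\sigma_{t}\right]  +\lambda\sum_{\{l,l^{\prime}\}\subset A:\,l\sim
l^{\prime}}(r_{l}-r_{l^{\prime}})^{2}. \label{H}
\end{equation}
We take $\lambda=\mu=R=1$ and allow any measurable $J$ such that
\begin{equation}
0\leq J\leq3,\qquad J(r)\leq u\ \text{ for }r\geq\rho,\qquad\mathrm{mes}
\{r\leq\rho:J(r)\geq2\}\geq\rho/2. \label{J}
\end{equation}

A Gibbs state is a solution of the DLR equations with $\sup_{l}\langle
r_{l}^{2}\rangle<\infty$. It is \textbf{contracted} if each of the events
$\{r_{l}\leq\rho\}$ has probability at least $3/4$, and \textbf{expanded} if
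the same is true of the events $\{r_{l}\geq\rho+\varepsilon\}$.

\begin{theorem}
Let $d\geq2$ and $0<\varepsilon\leq1/(400d)$, and let $u,\rho>0$ be small
enough. Then for every $J$ satisfying (\ref{J}):

\begin{itemize}
\item a contracted Gibbs state exists for all large $\beta$;

\item an expanded Gibbs state exists for all small $\beta$;

\item at some $\beta_{c}$ a contracted and an expanded Gibbs state coexist;

\item whenever a contracted Gibbs state exists at $\beta$, there are two
contracted Gibbs states with $\langle\sigma_{s}\rangle_{\beta}^{+}
=-\langle\sigma_{t}\rangle_{\beta}^{-}\geq3/4$ for all $s,t$.
\end{itemize}
\end{theorem}

The parameters of \cite{SZ} are covered. With lengths in units of $R$ and
energies in units of $R^{2}$, they read $\max J=2+\delta^{2}$, $u=\delta
R^{-2}$, $\rho=R^{-2}$, $\varepsilon=2\delta$, where $\delta$ is small and $R$
is large. The moment condition on Gibbs states is a restriction only in the
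hypothesis of the last item. For non-increasing $J$ we remove it at the end of
Section 3.

Several ideas below have known sources. Splitting the partition function along
a contour, and bounding all phases by one free energy up to a surface term,
come from Pirogov--Sinai theory in the form of Zahradn\'{\i}k \cite{Z}. Our
functional $F$ is a variational relative of his metastable free energies and of
the restricted ensembles of \cite{BKL}, and (\ref{shearer}) is Shearer's
inequality \cite{CGFS}. The continuity argument in $\beta$ follows \cite{KS},
and Section 3 shares with \cite{BK} the use of the fact that boundary
conditions do not affect the free energy.

\section{Main estimates and proof of the transition}

We fix a small $a=a(d)>0$, then a large $\beta_{1}=\beta_{1}(d)\geq a^{-2}$,
and require
\[
u\leq1/\beta_{1},\qquad\rho\leq\varepsilon e^{-3\beta_{1}}.
\]
Constants in $O(\cdot)$ depend on $d$ only, while $C$ may depend on everything
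except the volume. For use in Section 3 we add to $H_{A}$ a pressure term
$-pX_{A}$, where $0\leq p\leq u$ and $X_{A}$ counts the bonds $l\in A$ with
$r_{l}\leq\rho$.

Call a bond \textit{ordered} if $r_{l}\leq\rho$ and its two spins agree. It has
\textit{type} $0$ if it is ordered and its spins are $+1$, and \textit{type}
$1$ if it is not ordered. (The type $\alpha$ will be the approximate length of
the bond.) Paths and connectedness of bonds refer to the relation $\sim$. Let
$\partial A$ be the set of pairs $l\sim l^{\prime}$ with $l\in A$,
$l^{\prime}\notin A$; such an $l$ is a \textit{boundary bond} of $A$. Put
$Z_{A}=\int e^{-\beta H_{A}}$ and, for $\alpha=0,1$,
\begin{equation}
Z_{A}^{\alpha}=\int\mathbf{1}\{\text{boundary bonds have type }\alpha
\}\,\exp\Big(-\beta H_{A}-\alpha\beta a\sum_{(l,l^{\prime})\in\partial A}
(r_{l}-1)\Big). \label{Z}
\end{equation}
The integrals are over the lengths in $A$ and include the sum over the spins at
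the ends of these bonds. We shall show that:

\begin{itemize}
\item if most bonds have type $\alpha$, then the lengths are close to $\alpha$;

\item in the best domain most bonds do have the type of the boundary;

\item the best domain has a small boundary, so it yields a Gibbs state.
\end{itemize}

(1) We begin with the lengths. In the measure normalized by $Z_{A}$ or
$Z_{A}^{\alpha}$, freeze all variables except $r_{l}$. Let $l$ have $n\leq D$
neighbours in $A$, and let the term $\beta a(r_{l}-1)$ occur $j\leq D$ times in
the exponent. The linear and quadratic terms give the Gaussian weight
\begin{equation}
e^{-\beta(1+n)(r_{l}-m_{l})^{2}},\qquad m_{l}=\frac{1+\sum_{l^{\prime}\sim
l}r_{l^{\prime}}-aj/2}{1+n}\geq\frac{1}{2(D+1)}>\rho. \label{gauss}
\end{equation}
Condition also on $l$ having type $1$. The remaining factor in the density is
then at most $e^{\beta u}$ everywhere, and at least $e^{-\beta u}$ for
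$r_{l}>\rho$. So the conditional density is at most $2e^{2\beta u}$ times the
Gaussian one, and the conditional mean of $e^{\beta(r_{l}-m_{l})^{2}/2}$ is at
most $2\sqrt{2}e^{2\beta u}$. By Jensen's inequality that of $(r_{l}
-m_{l})^{2}$ is at most $4u+3/\beta$.

Whether or not $l$ is ordered, (\ref{gauss}) gives
\[
|r_{l}-\alpha|\leq\rho+aD+\mathbf{1}_{\{l\text{ is not of type }\alpha
\}}+|r_{l}-m_{l}|\mathbf{1}_{\{l\text{ is of type }1\}}+\sum_{l^{\prime}\sim
l}\frac{|r_{l^{\prime}}-\alpha|}{1+n}.
\]
Take $L^{2}$ norms and maximize over $l$. Since $n/(1+n)\leq D/(D+1)$,
\begin{equation}
\max_{l}\Vert r_{l}-\alpha\Vert_{2}\leq(D+1)\Big(\rho+aD+\max_{l}
\mathbb{P}(l\text{ is not of type }\alpha)^{1/2}+\sqrt{4u+3/\beta}\Big).
\label{moment}
\end{equation}

In particular $\langle r_{l}^{2}\rangle\leq C$ in the measure normalized by
$Z_{A}$. Let $\Lambda$ be the set of bonds in the cube $[-N,N]^{d}$. Let
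$Z_{\Lambda}(\omega)$ be its partition function with the outside lengths and
the surface spins frozen to $\omega$, the pair terms over $\partial\Lambda$
being included. Then
\begin{equation}
\ln Z_{\Lambda}-C\sum_{(l,l^{\prime})\in\partial\Lambda}(1+r_{l^{\prime}}
^{2})\leq\ln Z_{\Lambda}(\omega)\leq\ln Z_{\Lambda}. \label{bc}
\end{equation}
The upper bound holds because the pair terms are non-negative. For the lower
one, freezing a spin costs a bounded factor, and the pair terms are handled by
Jensen's inequality and the bound $\langle r_{l}^{2}\rangle\leq C$.

\medskip

(2) Now let $\beta\geq\beta_{1}$, and let $\bar{\Lambda}$ consist of $\Lambda$
and its neighbours. Choose a non-empty $V\subset\bar{\Lambda}$ and $\alpha
\in\{0,1\}$ which maximize
\begin{equation}
g=\frac{\ln Z_{V}^{\alpha}-\frac{1}{4}\beta a|\partial V|}{|V|}. \label{best}
\end{equation}
We claim that in the measure $\mathbb{P}_{V}$ normalized by $Z_{V}^{\alpha}$,
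\begin{equation}
\mathbb{P}_{V}(l\text{ is not of type }\alpha)\leq a^{2}\qquad\text{for all
}l\in V. \label{peierls}
\end{equation}

Colour the bonds outside $V$, and all bonds joined to them by a path of type
$\alpha$ bonds. If $l$ is not of type $\alpha$, let $W$ be its component in the
uncoloured set. The boundary bonds of $V$ are coloured, so $\partial(V\setminus
W)$ is the disjoint union of $\partial V$ and the reversed $\partial W$. In
each pair of $\partial W$ the outer bond has type $\alpha$ and the inner one
does not. Neighbours share a spin, so exactly one of the two is ordered. If its
length is $r$ and the other length is $r^{\prime}$, then
\[
(r^{\prime}-r)^{2}\geq a(r^{\prime}-r)-\tfrac{1}{4}a^{2}\geq a(r^{\prime
}-1)+\tfrac{3}{4}a.
\]
The term $a(r^{\prime}-1)$ is exactly the boundary term in (\ref{Z}). Insert
this bound for all pairs of $\partial W$, and sum the spins shared by $W$ and
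$V\setminus W$ independently on the two sides. The probability that a given
set $W$ occurs is then
\begin{equation}
\mathbb{P}_{V}(W)\leq\big(2e^{-3\beta a/4}\big)^{|\partial W|}\,\frac
{Z_{W}^{1-\alpha}Z_{V\setminus W}^{\alpha}}{Z_{V}^{\alpha}}\leq\big(2e^{-\beta
a/4}\big)^{|\partial W|}. \label{contour}
\end{equation}
The factor $2$ is needed when $\alpha=1$, to choose the signs of the ordered
boundary bonds of $W$. All pluses is the heaviest choice: as $e^{\beta
J\sigma_{s}\sigma_{t}}=\cosh\beta J+\sigma_{s}\sigma_{t}\sinh\beta J$, the sum
over the other spins is a polynomial in these signs with non-negative
coefficients. The second inequality in (\ref{contour}) is the maximality of
(\ref{best}). Indeed, the numerator is at most $\exp\{g|V|+\frac{1}{4}\beta
a(|\partial V|+2|\partial W|)\}$, and the denominator equals $\exp
\{g|V|+\frac{1}{4}\beta a|\partial V|\}$.

To sum over $W$, call a finite set of bonds \textit{simple} if it and its
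complement are connected. The number of simple sets $B$ with $|\partial B|=k$
which contain a given bond is $e^{O(k)}$. This is the usual count of contours.
(By \cite[Lemma 1]{T}, if a minimal edge cut is split into two non-empty parts,
every family generating the cycles mod $2$ has a member meeting both. Here the
cycles around plaquettes and the cycles of bonds with a common end form such a
family, since a closed walk in $\mathbb{Z}^{d}$ is a sum of plaquettes. So
$\partial B$ is connected by steps of bounded length, and lies within distance
$O(k)$ of the given bond.) Hence the sum $\theta$ of $(2e^{-\beta
a/4})^{|\partial B|}$ over the simple sets containing a given bond is at most
$a^{2}/2$, once $\beta_{1}$ is large.

The set $W$ is a simple set $B_{0}\ni l$ minus its holes $B_{1},\dots,B_{k}$,
which are simple too, and $|\partial W|=\sum_{i}|\partial B_{i}|$. By the
colouring rule each hole contains a bond outside $V$. So, having enumerated all
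bonds, we can list the holes in such a way that $B_{i}$ contains the first bond
of $B_{0}\setminus V$ not covered by the earlier holes. Each $B_{i}$ thus
contributes a factor $\theta$, and the sum of (\ref{contour}) over $W$ is at
most $\theta+\theta^{2}+\dots\leq a^{2}$. This proves (\ref{peierls}), and
(\ref{moment}) turns it into
\begin{equation}
\Vert r_{l}-\alpha\Vert_{2}\leq b:=(D+1)(D+5)a\qquad\text{for all }l\in V.
\label{close}
\end{equation}
We take $a$ so small that $b\leq1/4$.

\medskip

(3) Next we show that $V$ has a small boundary. Call a probability measure
$\nu$ on the configurations of a set $A$ \textit{$\alpha$-like} if $\nu
((r_{l}-\alpha)^{2})\leq b^{2}$ for each bond and, in the case $\alpha=0$, also
$\nu(\sigma_{s}=-1)\leq a^{2}$ for each site. By Chebyshev's inequality, a
$1$-like measure has $\nu(r_{l}\leq1/2)\leq4b^{2}$. With $S$ the entropy
relative to Lebesgue and counting measure, put
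\[
F^{\alpha}(A)=\sup_{\nu\ \alpha\text{-like}}\left[  S(\nu)-\beta\nu
(H_{A})\right]  .
\]
By Jensen's inequality $F^{\alpha}(A)\leq\ln Z_{A}$. The measure
$\mathbb{P}_{V}$ is $\alpha$-like by (\ref{peierls}) and (\ref{close}), and
$\ln Z_{V}^{\alpha}$ is its entropy plus the mean of the exponent in
(\ref{Z}). Therefore
\begin{equation}
\ln Z_{V}^{\alpha}\leq F^{\alpha}(V)+\beta ab|\partial V|. \label{ZF}
\end{equation}

Embed $\bar{\Lambda}$ in the set $T$ of bonds of a much larger cubic torus. We
need two properties of $F^{\alpha}$:
\begin{align}
F^{\alpha}(A)  &  \geq\frac{|A|}{|T|}F^{\alpha}(T)\qquad\text{for }A\subset
T,\label{shearer}\\
F^{\alpha}(T)  &  \geq F^{\alpha}(V)+F^{\alpha}(T\setminus V)-O(\beta
a^{2})|\partial V|. \label{glue}
\end{align}

For (\ref{shearer}), restrict an $\alpha$-like $\nu$ on $T$ to the image of $A$
under a uniformly random symmetry of the torus. Each bond is retained with
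probability $q=|A|/|T|$, each spin with probability at least $q$, and each pair
term with probability at most $q$. So the restriction has mean energy at most
$q\nu(H_{T})$. Expand $S(\nu)$ by the chain rule, listing the lengths first.
The spin terms are non-negative, and dropping conditions increases every term.
So the restriction has mean entropy at least $qS(\nu)$. It is also $\alpha
$-like, and (\ref{shearer}) follows.

For (\ref{glue}), take independent $\alpha$-like samples on $V$ and
$T\setminus V$, and at the shared sites keep the spins of the first. The result
is $\alpha$-like. There are at most $|\partial V|$ shared sites, because for
$d\geq2$ the bonds at a site form a connected set. Each of them costs at most
$\ln2\leq\beta a^{2}$ in entropy. Each new pair term has mean at most $4b^{2}$.
Each of the $O(|\partial V|)$ exchange terms affected changes by $O(a^{2})$ on
average: for $\alpha=0$ a spin is altered with probability at most $2a^{2}$,
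and for $\alpha=1$ the mean of $J(r_{l})$ is at most $u+12b^{2}$. This proves
(\ref{glue}).

Now use (\ref{ZF}), (\ref{glue}), and then (\ref{shearer}) for $T\setminus V$
and for $\Lambda$:
\[
\ln Z_{V}^{\alpha}-O(\beta a^{2})|\partial V|\leq F^{\alpha}(T)-F^{\alpha
}(T\setminus V)\leq\frac{|V|}{|T|}F^{\alpha}(T)\leq\frac{|V|}{|\Lambda
|}F^{\alpha}(\Lambda).
\]
For small $a$ the error $O(\beta a^{2})$ is less than $\beta a/8$, half of the
penalty in (\ref{best}). Hence
\begin{equation}
g+\frac{\beta a}{8}\frac{|\partial V|}{|V|}\leq\frac{F^{\alpha}(\Lambda
)}{|\Lambda|}\leq\frac{\ln Z_{\Lambda}}{|\Lambda|}\leq g+\frac{C}{N}.
\label{chain}
\end{equation}
The last inequality comes from the competitor $(\bar{\Lambda},1)$ in
(\ref{best}): restricting the lengths in $\bar{\Lambda}\setminus\Lambda$ to
$[1,2]$ and using (\ref{bc}) gives $\ln Z_{\bar{\Lambda}}^{1}\geq\ln
Z_{\Lambda}-CN^{d-1}$. So $|\partial V|/|V|\rightarrow0$ as $N\rightarrow
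\infty$. In particular, $V$ eventually contains a translate of any given cube.

\medskip

(4) It remains to pass to the limit. Consider measures which satisfy the DLR
equations in cubes increasing to $\mathbb{Z}^{d}$, with convergent parameters
$\beta,p$ (the limit of $\beta$ being positive) and uniformly bounded $\langle
r_{l}^{2}\rangle$. By (\ref{gauss}) the conditional density of each length is
uniformly bounded, and hence so is the joint density of any finite set of
lengths. Together with tightness, this gives a subsequence converging on all
bounded measurable local functions. The DLR kernels are local, and continuous
in $\beta,p$ uniformly over bounded boundary lengths. So the limit is a Gibbs state.

Call a translation invariant Gibbs state an \textit{$\alpha$-state} if the
bounds (\ref{peierls}) and (\ref{close}) hold in it for all bonds. A $0$-state
is contracted and has $\langle\sigma_{s}\rangle\geq1-2a^{2}\geq3/4$. A
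$1$-state is expanded. By the preceding paragraph, the set of $(\beta,p)$ with
$\beta\geq\beta_{1}$ at which an $\alpha$-state exists is closed.

Take a sequence of $N$ along which $\alpha$ is constant, and recentre
$\mathbb{P}_{V}$ in a largest cube contained in $V$. Pass to a limit, average
it over translations, and pass to a limit again. In view of (\ref{chain}) we obtain:

\begin{quote}
$(\ast)$ \textit{For all $\beta\geq\beta_{1}$ and $p\in\lbrack0,u]$ there is an
$\alpha$ such that an $\alpha$-state exists and $\ln Z_{\Lambda}\leq F^{\alpha
}(\Lambda)+CN^{d-1}$ for infinitely many $N$.}
\end{quote}

We can now prove the first three items of the theorem. Put $p=0$.

\textit{Low temperatures.} Taking plus spins and lengths $r\leq\rho$ with
$J(r)\geq2$, we get $\ln Z_{\Lambda}\geq|\Lambda|(\beta/2+\ln(\rho/2))$. On the
other hand, dropping the pair terms gives
\[
F^{1}(\Lambda)\leq|\Lambda|\left(  \ln\big(4\sqrt{\pi/\beta}\big)+\beta
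(u+12b^{2})\right)  \leq|\Lambda|\beta/4.
\]
So for $\beta>4\ln(2/\rho)$ the label in $(\ast)$ is $\alpha=0$, and there is a
contracted state.

\textit{High temperatures.} Let $\beta\leq\beta_{1}$. A Gibbs state exists, as
a limit of the measures normalized by $Z_{\Lambda}$. In any DLR state the
Gaussian weight (\ref{gauss}) increases on $(0,m_{l})$, and $m_{l}-\rho
-\varepsilon\geq1/(8d)$. Therefore, given all the other variables,
\[
\mathbb{P}(r_{l}<\rho+\varepsilon)\leq\frac{\rho e^{3\beta}+\varepsilon
e^{\beta u}}{(m_{l}-\rho-\varepsilon)e^{-\beta u}}\leq8d(e+e^{2})\varepsilon
<\frac{1}{4}.
\]
Thus every such state is expanded.

\textit{Coexistence.} The sets of $\beta$ at which a $0$-state, respectively a
$1$-state, exists are closed, and by $(\ast)$ they cover $[\beta_{1},\infty)$.
The first contains all large $\beta$. It does not contain $\beta_{1}$, so the
second does. Since a half-line is connected, the two sets have a common point
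$\beta_{c}$.

\section{Magnetization}

Suppose that a contracted Gibbs state exists at $\beta$ and $p=0$. Then
$\beta>\beta_{1}$. It suffices to find a $0$-state at these parameters: this
state and its image under the spin flip are the required $\langle\cdot
\rangle_{\beta}^{+}$ and $\langle\cdot\rangle_{\beta}^{-}$.

Let $0<p\leq u$, and indicate the pressure by a subscript. By Jensen's
inequality,
\begin{equation}
\ln Z_{\Lambda,p}(\omega)\geq\ln Z_{\Lambda,0}(\omega)+\beta p\langle
X_{\Lambda}\rangle_{\omega}, \label{tilt}
\end{equation}
where $\langle\cdot\rangle_{\omega}$ is the Gibbs measure in $\Lambda$ with
boundary condition $\omega$ and zero pressure. Averaging over $\omega$ in the
contracted state and using (\ref{bc}), we find
\begin{equation}
\ln Z_{\Lambda,p}\geq\ln Z_{\Lambda,0}+\tfrac{3}{4}\beta p|\Lambda|-CN^{d-1}.
\label{gain}
\end{equation}
A $1$-like measure has $\nu(X_{\Lambda})\leq|\Lambda|/4$, so $F_{p}^{1}
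(\Lambda)\leq\ln Z_{\Lambda,0}+\frac{1}{4}\beta p|\Lambda|$. Hence the label in
$(\ast)$ is $\alpha=0$. Thus a $0$-state exists for every $p\in(0,u]$, and by
closedness also for $p=0$. The theorem is proved. $\blacksquare$

\medskip

\textit{Remark.} If $J$ is non-increasing, for instance $J=2\cdot
\mathbf{1}_{(0,\rho)}$, the given contracted state may be an arbitrary DLR
state, with no moment condition. Let $\omega_{0}$ have zero lengths and plus
spins, and let $f_{\omega}$ be the density of the lengths under $\langle
\cdot\rangle_{\omega}$. Then
\[
f_{\omega}(r\vee r^{\prime})f_{\omega_{0}}(r\wedge r^{\prime})\geq f_{\omega
}(r)f_{\omega_{0}}(r^{\prime}).
\]
For the Gaussian factors this holds because the pair terms are ferromagnetic
and the boundary lengths are non-negative. For the Ising partition functions,
note that the passages from $r^{\prime}$ to $r\wedge r^{\prime}$ and from
$r\vee r^{\prime}$ to $r$ raise the couplings by the same amounts, and the
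first starts from larger couplings. The logarithmic derivatives are thus
ordered by Ginibre's comparison inequality \cite{G}: in a ferromagnet
$\langle\sigma_{s}\sigma_{t}\rangle$ does not increase if couplings and fields
are replaced by others of no greater absolute value. By the Holley--Preston
theorem \cite{P}, the displayed inequality implies that $f_{\omega}$
stochastically dominates $f_{\omega_{0}}$. So $\langle X_{\Lambda}
\rangle_{\omega_{0}}\geq\langle X_{\Lambda}\rangle_{\omega}$ for all $\omega$,
whence $\langle X_{\Lambda}\rangle_{\omega_{0}}\geq\frac{3}{4}|\Lambda|$. Now
(\ref{gain}) follows from (\ref{tilt}) and (\ref{bc}) with $\omega=\omega_{0}$.

\end{document}
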